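\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ve}{\varepsilon}

\title{A criterion for Borel reducibility between\\ $\ell^p$-like equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\E_f$ be the relation on $[0,1]^\omega$ given by $\sum_n f(|y_n-x_n|)<\infty$. For continuous, essentially increasing functions $f$ and $g$ that define equivalence relations, we give an explicit necessary and sufficient condition for $\E_f\le_B\E_g$, provided the lower index of $g$ is positive. This answers a question of M\'atrai for such functions, and it decides Borel reducibility between the coset relations of all separable Orlicz sequence spaces. Without any assumption on the lower index, we determine which of these relations lie below, and which lie above, a given $\ell^p$.
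\end{abstract}

\section{Introduction}

Every function $f\colon[0,1]\to\R^+$ gives rise to a relation $\E_f$ on $[0,1]^\omega$, namely
\[
(x_n)\,\E_f\,(y_n)\iff\sum_{n<\omega}f(|y_n-x_n|)<\infty .
\]
T.~M\'atrai \cite{M} determined when this is an equivalence relation, and he asked for which $f$ and $g$ the relation $\E_f$ is Borel reducible to $\E_g$. We answer this question for monotone functions, under one hypothesis on $g$ that every convex function satisfies.

The basic examples are the powers $\Id^p$ of the identity, which correspond to the spaces $\ell^p$. R.~Dougherty and G.~Hjorth \cite{DH} proved that for $1\le p,q<\infty$,
\[
\E_{\Id^p}\le_B\E_{\Id^q}\iff p\le q .
\]
M\'atrai found two sufficient conditions for reducibility and one for nonreducibility \cite[Theorems 15, 16 and 18]{M}. He deduced that $\E_{\Id^p}$ is not the greatest lower bound of $\{\E_{\Id^q}\colon q>p\}$, answering a question of S.~Gao \cite{G}. He also showed that every linear suborder of $\mathcal P(\omega)/\mathrm{fin}$ is represented between $\E_{\Id^p}$ and $\E_{\Id^q}$. With a variant of his obstruction, L.~Ding and Z.~Yin \cite{DY} obtained incomparable relations $\E_f$, and Yin \cite{Y} embedded the whole partial order $\mathcal P(\omega)/\mathrm{fin}$. In another direction, Ding \cite{D1} showed that reducibility between relations of this kind amounts to the existence of uniformly bi-Lipschitz embeddings of certain finite metric spaces. We know of no earlier solution of this embedding problem for general Orlicz functions; M\'atrai considered a simple solution unlikely \cite[end of Section 3]{M}.

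Our main result, Theorem \ref{main}, solves the problem. It is easiest to state when $g$ is the Orlicz function of a reflexive sequence space. In that case $\E_f\le_B\E_g$ if and only if there is a $C$ such that on each interval $[2^{-N},1]$,
\begin{equation}\label{tents}
\frac1C f(x)\le\sum_j g\bigl(\kappa_j\min\{1,2^{s_j}x\}\bigr)\le Cf(x)
\end{equation}
for some finite list of reals $\kappa_j\in(0,1]$ and integers $0\le s_j\le N$. This is a nonlinear counterpart of the criterion of J.~Lindenstrauss and L.~Tzafriri \cite[Theorem 4.a.8]{LT}, by which the Orlicz sequence spaces that embed linearly into $\ell_g$ come from limits of convex combinations of normalized dilations of $g$. For Borel reducibility the dilations may also be truncated. In the general case they may in addition be slowed down.

Section \ref{basic} contains the precise statement. We prove sufficiency in Section \ref{red} and necessity in Section \ref{nonred}. In Section \ref{app} we locate $\E_f$ relative to every $\E_{\Id^p}$. We also show that for logarithmic perturbations of powers, $\E_f\le_B\E_g$ holds exactly when $f/g$ is essentially decreasing. From these results we obtain stronger forms of Yin's theorem and of M\'atrai's answer to Gao.

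One case of the monotone problem remains open: we have no explicit criterion when $g$ has lower index zero and $f$ and $g$ have the same upper index. We do not treat functions that are not essentially increasing.

We write $\R^+=[0,\infty)$, and logarithms are to base $2$. The notation $A\lesssim B$ means $A\le CB$, where $C$ may depend on $f$, $g$ and the constants in our hypotheses, but never on the parameter $N$ or on the objects chosen for a given $N$. We write $A\approx B$ if $A\lesssim B\lesssim A$. As in \cite{M}, a function $h$ is \emph{essentially increasing} if $h(x)\lesssim h(y)$ for $x\le y$, and \emph{essentially decreasing} if $h(y)\lesssim h(x)$ for $x\le y$. A \emph{dyadic interval of level $n$} is an interval $[i2^{-n},(i+1)2^{-n}]$, contained in $[0,1]$ unless we say otherwise. The two halves of such an interval $I$ are denoted by $I'$ and $I''$.

\section{Basic properties}\label{basic}

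\begin{definition}
Let $\F$ be the set of continuous nondecreasing functions $g\colon[0,1]\to\R^+$ such that $g(0)=0$, $g(x)>0$ for $x>0$, and for some $D\ge1$,
\begin{equation}\label{doub}
g(x)\le Dg(x/2)\quad(0\le x\le1).
\end{equation}
We put $g_k=g(2^{-k})$, and $\|a\|_g=\sum_i g(|a_i|)$ for a sequence or multiset $a$. We consider the conditions
\begin{itemize}
\item[$(L_0)$] for some $\ve\in(0,1)$, $g(\ve x)\le g(x)/2$ for all $x\in[0,1]$;
\item[$(L_1)$] for some $\ve\in(0,1)$, $g(\ve x)\le\ve g(x)/2$ for all $x\in[0,1]$.
\end{itemize}
\end{definition}

By \cite[Proposition 2 and Lemma 14]{M}, the relations $\E_f$ with $f\in\F$ are exactly the equivalence relations defined by continuous, essentially increasing functions that are not identically zero. Conditions $(L_0)$ and $(L_1)$ say that the lower Matuszewska--Orlicz index of $g$ exceeds $0$ and $1$, respectively. Summing a geometric series, we see that for $i=0,1$, condition $(L_i)$ implies
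\begin{equation}\label{geom}
\sum_{j\ge0}2^{ij}g(2^{-j}x)\lesssim g(x)\quad(0\le x\le1).
\end{equation}

The convex members of $\F$ are the Orlicz functions of the separable Orlicz sequence spaces $\ell_g$. All of them satisfy $(L_0)$, and they satisfy $(L_1)$ exactly when $\ell_g$ is reflexive (see \cite[Chapter 4]{LT}). For these functions $\E_g$ is Borel bireducible with the coset relation $\R^\omega/\ell_g$ by \cite[Theorem 1.2]{D3}.

\begin{definition}
Let $0\le s\le N$. A \emph{track} of length $N$ with start $s$ is a sequence $k(s),\dots,k(N)$ of nonnegative integers with $k(n+1)-k(n)\in\{0,1\}$. Its \emph{height} and \emph{profile} with respect to $g$ are
\[
h(n)=g_{k(n)},\qquad P(n)=2^{k(n)-n}g_{k(n)}\qquad(s\le n\le N).
\]
For $0\le n<s$ we put $h(n)=h(s)$ and $P(n)=P(s)$.
\end{definition}

Both $h$ and $P$ are nonincreasing. From its start on, $2^nP(n)$ runs through consecutive terms of the sequence $(2^kg_k)$, with repetitions allowed.

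\begin{theorem}\label{main}
Let $f,g\in\F$ and suppose that $g$ satisfies $(L_0)$. Then the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $\E_f\le_B\E_g$.
\item[{\rm(b)}] There is a $C$ such that for every $N$ there are finitely supported $a_0,\dots,a_N\in[0,1]^\omega$ with
\[
f_n/C\le\|a_n\|_g\le Cf_n\quad(n\le N),
\]
where for $n<N$, $a_n$ is coordinatewise at most the sum of two rearrangements of $a_{n+1}$.
\item[{\rm(c)}] There is a $C$ such that for every $N$ there are finitely many tracks of length $N$, with heights $h_j$ and profiles $P_j$, and weights $w_j>0$ such that
\[
f_n/C\le\sum_jw_jP_j(n)\le Cf_n\quad\text{and}\quad\max_jh_j(n)\le Cf_n\qquad(n\le N).
\]
\end{itemize}
If $g$ satisfies $(L_1)$, they are also equivalent to the following.
\begin{itemize}
\item[{\rm(d)}] There is a $C$ such that for every $N$ there is a finite list of reals $\kappa_j\in(0,1]$ and integers $0\le s_j\le N$ for which \eqref{tents} holds on $[2^{-N},1]$.
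\end{itemize}
\end{theorem}

For fixed $C$ and $N$, condition (c) is a system of linear inequalities in the weights. By monotonicity and \eqref{doub}, it suffices to check (d) at the points $2^{-n}$ with $n\le N$.

Our starting point is the following combination of results of M\'atrai and Ding. Let $Z_N=\{i2^{-N}\colon0\le i\le2^N\}$.

\begin{lemma}\label{finite}
Let $f,g\in\F$. Then $\E_f\le_B\E_g$ if and only if for every $N$ there are $m<\omega$ and $\theta\colon Z_N\to[0,1]^m$ such that
\[
\|\theta(y)-\theta(x)\|_g\approx f(|y-x|)\quad(x,y\in Z_N),
\]
with constants independent of $N$.
\end{lemma}

\begin{proof}
Sufficiency is \cite[Lemma 17]{M}. For necessity we use the following special case of \cite[Theorem 4.5]{D1}. Let $(X,d)$ and $(Y,d')$ be compact metric spaces and let $q\ge1$. Suppose that for every $\eta>0$ there is an $M$ such that any two points of $X$ are joined by a chain of $M$ steps of length less than $\eta$. Suppose also that the relation $\sum_nd(x_n,y_n)^q<\infty$ on $X^\omega$ is Borel reducible to the corresponding relation on $Y^\omega$. Then every finite subset of $X$ has a map $T$ into $Y^\omega$ with $\sum_id'(T(x)_i,T(y)_i)^q\approx d(x,y)^q$, where the constants do not depend on the subset.

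Let $D\ge2$ satisfy \eqref{doub} for both $f$ and $g$, and let $q=\log D$. Then $f(x)\le D(x/y)^qf(y)$ for $0<y\le x$. The function
\[
\rho(x)=\inf_{0<y\le1}f(y)^{1/q}(1+x/y)
\]
is concave and nondecreasing, vanishes at $0$, and satisfies $f/D\le\rho^q\le2^qf$. So $d(x,y)=\rho(|y-x|)$ is a compatible metric on $[0,1]$ with the chain property, and $\E_f$ is the relation associated with $d$ and $q$. Define $d'$ from $g$ in the same way. Ding's theorem gives the required maps into $[0,1]^\omega$. Since $Z_N$ is finite, we can discard all but finitely many coordinates at the cost of a factor $2$.
\end{proof}

Since $f$ need not satisfy $(L_0)$, we shall use a set of levels along which it decreases geometrically. Given $f$ and $N$, let
\[
\N=\{N\}\cup\{n<N\colon\lfloor\log f_{n+1}\rfloor<\lfloor\log f_n\rfloor\}.
\]
For $n\le N$, let $n^+$ be the least element of $\N$ with $n^+\ge n$. Then $\lfloor\log f_{n^+}\rfloor=\lfloor\log f_n\rfloor$, and the integers $\lfloor\log f_s\rfloor$ $(s\in\N)$ are distinct. Hence
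\begin{equation}\label{sparse}
f_n\le2f_{n^+},\qquad\sum_{s\in\N,\ s\ge n}f_s\le4f_n\qquad(n\le N).
\end{equation}

\section{Reducibility results}\label{red}

We shall build embeddings from the following combinatorial data.

\begin{definition}
A \emph{scheme} of length $N$ consists of finite multisets $B_n\subseteq A_n$ $(n\le N)$ of numbers in $(0,1]$. We require that $B_0=A_0$, and that for $n<N$, $A_{n+1}\setminus B_{n+1}$ is obtained from $A_n$ as follows: some disjoint pairs of equal elements are chosen, each pair is replaced by one copy of its value, and all remaining elements are halved. The \emph{cost} of the scheme is
\[
T(n)=\|A_n\|_g+\sum_{n<s\le N}\|B_s\|_g\quad(n\le N).
\]
We say that $f$ is \emph{represented by schemes} over $g$ if for every $N$ there is a scheme of length $N$ with $T(n)\approx f_n$ $(n\le N)$.
\end{definition}

A scheme without pairs is determined by the elements $\kappa_j\in B_{s_j}$, and its cost is $\sum_jg(\kappa_j\min\{1,2^{s_j-n}\})$. So (d) says precisely that $f$ is represented by schemes without pairs. This section is devoted to the following two theorems. The first needs no assumption on the lower index.

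\begin{theorem}\label{embed}
Let $f,g\in\F$. If $f$ is represented by schemes over $g$, then {\rm(a)} and {\rm(b)} hold.
\end{theorem}

\begin{theorem}\label{round}
Let $f,g\in\F$ satisfy {\rm(c)}. If $g$ satisfies $(L_0)$, then $f$ is represented by schemes over $g$. If $g$ satisfies $(L_1)$, then the schemes can be chosen without pairs.
\end{theorem}

The construction for Theorem \ref{embed} develops the one in \cite[Theorem 16]{M}, which goes back to \cite{DH}. We replace M\'atrai's piecewise linear bumps by trapezoids whose slopes are distribution functions of measures.

\begin{proof}[Proof of Theorem \ref{embed}]
Fix $N\ge1$ and a scheme with $T(n)\approx f_n$. For (b), let $a_n$ list the elements of $A_n$ and of all $B_s$ with $s>n$. Then $\|a_n\|_g=T(n)$. We cover the entries of $a_n$ by two copies of $a_{n+1}$. A halved element $v$ is covered by $v/2+v/2$, the two members of a pair by $v+0$ and $0+v$, and an element $v$ of $B_s$ $(s>n)$ by $v+v$. Each nonzero entry of $a_{n+1}$ is used once as a first summand and once as a second, so (b) holds.

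For (a), we assign to each dyadic interval $J$ of level $s\le N$ and each $b\in B_s$ a measure $\mu_{J,b}$ on $J$ of total mass $b$. Here the elements of a multiset are treated as distinct objects. We arrange that for every $I$ of level $n\le N$,
\begin{equation}\label{lists}
\text{the nonzero numbers $\mu_{J,b}(I)$ with $J\supseteq I$ form the multiset $A_n$.}
\end{equation}
This is done by induction on $n$. Given \eqref{lists} for $I$, match the measures with the elements of $A_n$. A measure matched with a halved element divides its mass on $I$ equally between $I'$ and $I''$. Of two measures matched with a pair, one puts its mass on $I'$ and the other on $I''$. Together with the new measures attached to $I'$ and $I''$, this gives \eqref{lists} at level $n+1$. On intervals of level $N$ we spread the masses uniformly.

Extend the assignment with period $1$ to all dyadic intervals $J\subseteq\R$ of level at most $N$. Put $J^*=J+3|J|$ and
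\[
\theta_{J,b}(x)=\mu_{J,b}((-\infty,x])-\mu_{J^*,b}((-\infty,x]).
\]
This function rises from $0$ to $b$ on $J$, equals $b$ on the next two intervals of the same length, falls to $0$ on $J^*$, and vanishes elsewhere. Only finitely many of these functions are nonzero somewhere on $[0,1]$. Let $\theta$ be the map having them as coordinates.

Let $x<y$ belong to $Z_{N-1}$, and choose $n\le N$ with $2\cdot2^{-n}\le y-x<4\cdot2^{-n}$. We estimate $\|\theta(y)-\theta(x)\|_g$ according to the level $s$ of $J$.

Suppose first that $s\ge n$, and let $b\in B_s$. Choose $J$ of level $s$ with $x\in J+2|J|$. Since $y-x\ge2|J|$, we have $\theta_{J,b}(x)=b$ and $\theta_{J,b}(y)=0$. On the other hand, for these $s$ and $b$, at most eight functions $\theta_{J,b}$ are nonzero at $x$ or $y$. So level $s$ contributes between $\|B_s\|_g$ and $8\|B_s\|_g$.

Suppose now that $s<n$. Then $y-x<2|J|$, so $[x,y]$ does not meet both $J$ and $J^*$. Therefore
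\[
|\theta_{J,b}(y)-\theta_{J,b}(x)|=\mu_{J,b}([x,y])+\mu_{J^*,b}([x,y]).
\]
The interval $[x,y]$ contains a dyadic interval of level $n$. By \eqref{lists}, the levels $s<n$ together contribute at least $\|A_n\setminus B_n\|_g$. Also, $[x,y]$ is covered by at most five dyadic intervals $I$ of level $n$. So the displayed number is at most the sum of the ten or fewer numbers $\mu_{J,b}(I)$ and $\mu_{J^*,b}(I)$. By \eqref{doub} and \eqref{lists}, the contribution is $\lesssim\|A_n\setminus B_n\|_g$.

Altogether $\|\theta(y)-\theta(x)\|_g\approx T(n)\approx f_n\approx f(y-x)$, and Lemma \ref{finite} gives (a).
\end{proof}

For Theorem \ref{round} we must turn real weights into integer multiplicities. We use the two-way rounding theorem of D.~E.~Knuth \cite{K}. It states that finitely many reals in $[0,1)$, given with two linear orders, can be rounded to $0$ or $1$ so that the sum over each initial segment of either order changes by less than $1$. Applying it to fractional parts gives the following.

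\begin{lemma}\label{knuth}
A finite family of positive reals, given with two linear orders, can be rounded to nonnegative integers so that the sum over each interval of either order changes by less than $2$.\qed
\end{lemma}

\begin{proof}[Proof of Theorem \ref{round}]
Fix $N$ and weighted tracks $k_j$, with starts $s_j$, as in (c). Multiply all weights by a constant $\Lambda$ to be chosen below, and continue to call them $w_j$. For $n\ge s_j$ put $d_j(n)=n-k_j(n)$. This sequence also has steps in $\{0,1\}$, and $P_j(n)=2^{-d}g_{n-d}$ for $d=d_j(n)$. For integers $d$ define
\begin{align*}
\gamma(s,d)&=2^{-d}\sum\{w_j\colon s_j=s,\ d_j(s)=d\},\qquad U_n(d)=\sum_{s\le n}\gamma(s,d),\\
Y_n(d)&=2^{-d}\sum\{w_j\colon s_j\le n,\ d_j(s_j)<d\le d_j(n)\},\\
X_n(d)&=U_n(d)+Y_n(d)-2Y_n(d+1).
\end{align*}
The sum $U_n(d)+Y_n(d)$ accounts for the tracks for which $d_j$ has taken the value $d$ by time $n$, and $2Y_n(d+1)$ for those among them that have already left it. Hence $X_n(d)=2^{-d}\sum\{w_j\colon s_j\le n,\ d_j(n)=d\}$ and
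\begin{equation}\label{realcost}
\sum_jw_jP_j(n)=\sum_dX_n(d)g_{n-d}+\sum_{s>n}\sum_d\gamma(s,d)g_{s-d}.
\end{equation}
A track that has left $d$ by time $n+1$ has visited it by time $n$, so
\begin{equation}\label{avail}
2Y_{n+1}(d+1)\le U_n(d)+Y_n(d)\quad(n<N).
\end{equation}

Apply Lemma \ref{knuth} to the positive numbers $\gamma(s,d)$, ordered lexicographically by $(d,s)$ and by $(s-d,s)$. Denote the resulting integers by $\bar\gamma(s,d)$, with $\bar\gamma=0$ where $\gamma=0$. Put $\bar U_n(d)=\sum_{s\le n}\bar\gamma(s,d)$. Then for all $n$, $d$ and $k$,
\begin{equation}\label{twoway}
|\bar U_n(d)-U_n(d)|<2,\qquad\Bigl|\sum_{s>n}\bigl(\bar\gamma(s,s-k)-\gamma(s,s-k)\bigr)\Bigr|<2.
\end{equation}
Next put
\[
\bar Y_n(d)=\lfloor\max\{Y_n(d)-2,0\}\rfloor,\qquad\bar X_n(d)=\bar U_n(d)+\bar Y_n(d)-2\bar Y_n(d+1).
\]
Then $\bar Y_n(d)$ is nondecreasing in $n$, $\bar Y_0=0$, and $Y_n(d)-3<\bar Y_n(d)\le Y_n(d)$. If $\bar Y_{n+1}(d+1)>0$, then by \eqref{avail},
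\[
2\bar Y_{n+1}(d+1)\le U_n(d)+Y_n(d)-4<\bar U_n(d)+\bar Y_n(d)+1.
\]
The barred quantities are nonnegative integers, so in every case $2\bar Y_{n+1}(d+1)\le\bar U_n(d)+\bar Y_n(d)$. Equivalently,
\begin{equation}\label{feasible}
2\bigl(\bar Y_{n+1}(d+1)-\bar Y_n(d+1)\bigr)\le\bar X_n(d).
\end{equation}

Let $B_s$ contain $2^{d-s}$ with multiplicity $\bar\gamma(s,d)$. In passing from $n$ to $n+1$, form $\bar Y_{n+1}(d+1)-\bar Y_n(d+1)$ pairs from the copies of $2^{d-n}$. Each such pair yields a copy of $2^{(d+1)-(n+1)}$. By induction on $n$, the multiset $A_n$ contains $2^{d-n}$ with multiplicity $\bar X_n(d)$, and \eqref{feasible} shows that the pairs are available. We obtain a scheme whose cost $T(n)$ is the right-hand side of \eqref{realcost} with $\bar X$ and $\bar\gamma$ in place of $X$ and $\gamma$.

We have $|\bar X_n(d)-X_n(d)|\le11$. Both numbers vanish unless some $d_j$ has taken the value $d$ by time $n$. In that case $n-d\ge k_j(n)$, so $g_{n-d}\le h_j(n)\le Cf_n$. Likewise, if $s>n$ and $\gamma(s,s-k)\ne0$, then $g_k=h_j(n)\le Cf_n$ for some $j$. So by \eqref{twoway} and \eqref{geom},
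\[
\Bigl|T(n)-\sum_jw_jP_j(n)\Bigr|\le13\sum\{g_k\colon k\ge0,\ g_k\le Cf_n\}\le C'f_n,
\]
where $C'$ does not depend on $\Lambda$ or $N$. With $\Lambda=C(C'+1)$ we get $f_n\le T(n)\le(\Lambda C+C')f_n$. This proves the first statement.

Now assume $(L_1)$. Let $\tilde B_s$ consist of $B_s$ and the elements produced from pairs in the passage from $s-1$ to $s$. Consider the scheme without pairs determined by the $\tilde B_s$. Its multiset $\tilde A_n$ contains $2^{d-n}$ with multiplicity $V_n(d)=\bar U_n(d)+\bar Y_n(d)$. We have
\[
\bar X_n(d)\le V_n(d)\le\bar X_n(d)+2V_n(d+1).
\]
Iterating, we get $V_n(d)\le\sum_{i\ge0}2^i\bar X_n(d+i)$. So by \eqref{geom},
\[
\|A_n\|_g\le\|\tilde A_n\|_g\le\sum_d\bar X_n(d)\sum_{i\ge0}2^ig_{n-d+i}\lesssim\|A_n\|_g .
\]
In the original scheme, replacing a pair of value $v$ by one copy lowers the cost by $g(v)$, and halving does not raise it. Hence $\|\tilde B_s\setminus B_s\|_g\le T(s-1)-T(s)$, and the sum of these terms over $s>n$ is at most $T(n)$. Therefore the cost of the new scheme is $\approx T(n)$.
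\end{proof}

\section{Nonreducibility results}\label{nonred}

We now show that the failure of (c) is the only obstruction to reducibility.

\begin{theorem}\label{necessary}
Let $f,g\in\F$ and suppose that $g$ satisfies $(L_0)$. Then each of {\rm(a)} and {\rm(b)} implies {\rm(c)}.
\end{theorem}

From an embedding we retain only its increments across dyadic intervals. Each coordinate then gives a subadditive function of intervals. We replace these functions by measures, and the measures by tracks.

\begin{lemma}\label{system}
Let $f,g\in\F$ satisfy {\rm(a)} or {\rm(b)}. Then there is a $K$ such that for every $N$ there are $m<\omega$ and vectors $\delta(I)\in[0,1]^m$, indexed by the dyadic intervals of level at most $N$, with the following properties. If $I$ has level $n$, then
\[
f_n/K\le\|\delta(I)\|_g\le Kf_n,
\]
and if $n<N$, then $\delta(I)\le\delta(I')+\delta(I'')$ coordinatewise.
\end{lemma}

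\begin{proof}
In case (a), take $\theta$ from Lemma \ref{finite} and let $\delta([x,y])=|\theta(y)-\theta(x)|$ coordinatewise. In case (b), start with $\delta([0,1])=a_0$. If $\delta(I)$ is a rearrangement of $a_n$, then it is at most the sum of two rearrangements of $a_{n+1}$, which we take as $\delta(I')$ and $\delta(I'')$. Only finitely many coordinates are used.
\end{proof}

In the next two lemmas, $N$ is fixed, all intervals have level at most $N$, and $g$ satisfies $(L_0)$. A \emph{measure on $J$} is a nonnegative additive function on the dyadic subintervals of $J$. The first lemma is a stopping time argument of Calder\'on--Zygmund type.

\begin{lemma}\label{stop}
Let $\delta$ be a $[0,1]$-valued function on the dyadic intervals with $\delta(I)\le\delta(I')+\delta(I'')$. Then there are a family $\J$ of intervals with levels in $\N$ and measures $\mu_J$ on $J$ $(J\in\J)$ such that $\mu_J(I)\le\delta(I)$ for $I\subseteq J$, and
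\[
\sum_{I\subseteq J\in\J}g(\mu_J(I))\lesssim g(\delta(I))
\]
for every $I$. If the level of $I$ belongs to $\N$, the reverse estimate holds as well.
\end{lemma}

\begin{proof}
For every $J$, put $\mu_J(J)=\delta(J)$. Divide the mass of each $I\subseteq J$ between $I'$ and $I''$ in the proportion $\delta(I'):\delta(I'')$, or equally if both numbers are zero. By subadditivity and induction, $\mu_J(I)\le\delta(I)$.

We define $\J$ by induction on the level. Put $J$ into $\J$ if its level belongs to $\N$ and $\mu_H(J)\le\delta(J)/2$ for every $H\in\J$ with $H\supsetneq J$. All the measures are divided in the same proportions. So if $I\subseteq J\subsetneq H$ and $J,H\in\J$, then $\mu_H(I)\le\mu_J(I)/2$. Thus the numbers $\mu_J(I)$, listed from the smallest $J\in\J$ containing $I$ upward, are at most $\delta(I),\delta(I)/2,\delta(I)/4,\dots$. The upper estimate follows from \eqref{geom}.

If the level of $I$ belongs to $\N$, then either $I\in\J$, or $\mu_H(I)>\delta(I)/2$ for some $H\in\J$ containing $I$. In both cases the sum is at least $g(\delta(I)/2)\gtrsim g(\delta(I))$.
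\end{proof}

Along a chain of dyadic intervals, a measure may drop by more than half in one step, which a track cannot imitate. We therefore replace its density by the least density that occurs later in the chain. The error is controlled by the usual covering argument for the dyadic maximal function.

\begin{lemma}\label{tracks}
Let $\mu$ be a measure on an interval $J$ of level $s$, with $\mu(J)\le1$. Then there are finitely many weighted tracks with start $s$ such that for $s\le n\le N$,
\[
\sum_xw_xP_x(n)\approx2^{-n}\sum_Ig(\mu(I))\quad\text{and}\quad h_x(n)\le\max_Ig(\mu(I)),
\]
where $x$ indexes the tracks and $I$ runs over the subintervals of $J$ of level $n$.
\end{lemma}

\begin{proof}
Let $x$ run over the subintervals of $J$ of level $N$ with $\mu(x)>0$, and put $w_x=\mu(x)$. Let $I_n(x)$ be the interval of level $n$ containing $x$, and define
\[
\varphi_x(n)=\min_{n\le r\le N}2^{r-n}\mu(I_r(x))\quad(s\le n\le N).
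\]
Then $0<\varphi_x(n)\le\mu(I_n(x))$. For $n<N$ we have $\varphi_x(n)=\min\{\mu(I_n(x)),2\varphi_x(n+1)\}$, and hence
\[
\varphi_x(n+1)\le\varphi_x(n)\le2\varphi_x(n+1).
\]
So the integers $k_x(n)$ determined by $2^{-k_x(n)}\le\varphi_x(n)<2^{1-k_x(n)}$ form a track. Its height at $n$ is at most $g(\mu(I_n(x)))$.

Fix $I$ of level $n$ with $\mu(I)>0$. For every $u>0$,
\begin{equation}\label{weak}
\sum\{\mu(x)\colon x\subseteq I,\ \varphi_x(n)<u\}\le u.
\end{equation}
Indeed, each such $x$ lies in a dyadic interval $H\subseteq I$ with $\mu(H)<u|H|/|I|$, and the maximal such intervals $H$ do not overlap.

By \eqref{weak}, the intervals $x\subseteq I$ with $k_x(n)=k$ have total mass at most $2^{1-k}$. Only values $k$ with $2^{-k}\le\mu(I)$ occur. So by \eqref{geom},
\[
\sum_{x\subseteq I}\mu(x)2^{k_x(n)}g_{k_x(n)}\le2\sum_{2^{-k}\le\mu(I)}g_k\lesssim g(\mu(I)).
\]
By \eqref{weak} with $u=\mu(I)/2$, at least half of the mass of $I$ lies on intervals $x$ with $\mu(I)/4<2^{-k_x(n)}\le\mu(I)$. So the same sum is at least $g(\mu(I)/4)/2\gtrsim g(\mu(I))$. Multiplying by $2^{-n}$ and summing over $I$ completes the proof.
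\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
Fix $N$ and take the vectors $\delta(I)=(\delta_i(I))_{i<m}$ from Lemma \ref{system}. Apply Lemma \ref{stop} to each $\delta_i$, obtaining measures $\mu_{i,J}$ $(J\in\J_i)$. Apply Lemma \ref{tracks} to each of these measures, and collect all the weighted tracks. Their starts belong to $\N$.

Let $M(n)$ be the sum of $w_jP_j(n)$ over the tracks with start at most $n$. With $I$ running over the $2^n$ intervals of level $n$,
\[
M(n)\approx2^{-n}\sum_I\sum_{i<m}\sum_{I\subseteq J\in\J_i}g(\mu_{i,J}(I))\lesssim2^{-n}\sum_I\|\delta(I)\|_g\approx f_n .
\]
For $n\in\N$ we also have $M(n)\gtrsim f_n$. A track with start $s>n$ has $P_j(n)=P_j(s)$, and all profiles are nonincreasing. So by \eqref{sparse},
\[
f_n\lesssim M(n^+)\le\sum_jw_jP_j(n)\le M(n)+\sum_{s\in\N,\ s>n}M(s)\lesssim f_n .
\]
Finally, if track $j$ has start $s$, then $h_j(n)\le g(\delta_i(I))$ for some $i$ and some $I$ of level $\max\{n,s\}$. Hence $h_j(n)\le Kf_n$. This proves (c).
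\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{necessary}, each of (a) and (b) implies (c). By Theorems \ref{round} and \ref{embed}, (c) implies both (a) and (b). Under $(L_1)$, Theorem \ref{round} shows that (c) implies (d). Conversely, (d) implies (a) by Theorem \ref{embed}.
\end{proof}

Lemma \ref{system} also yields an obstruction that needs no assumption on the lower index. For $g\in\F$ and $q\ge1$ put
\[
K_q(g)=\sup_{0<x\le y\le1}\frac{g(y)/y^q}{g(x)/x^q},\qquad\beta(g)=\inf\{q\ge1\colon K_q(g)<\infty\}.
\]
Thus $K_q(g)<\infty$ if and only if $g/\Id^q$ is essentially decreasing, and by \eqref{doub} it suffices to test this at the points $2^{-n}$. The number $\beta(g)$ is finite. It is the upper Matuszewska--Orlicz index of $g$, or $1$ if that index is smaller than $1$.

\begin{proposition}\label{index}
Let $f,g\in\F$ and $\E_f\le_B\E_g$. Then there is a $C$ such that for all $q\ge1$ and $r\le n$,
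\[
f_r\le CK_q(g)2^{q(n-r)}f_n .
\]
In particular, $\beta(f)\le\beta(g)$.
\end{proposition}

\begin{proof}
We may assume $K_q(g)<\infty$. Suppose that $u,u_1,\dots,u_M\in[0,1]$ and $0<u\le\sum_iu_i$. Replacing $u_i$ by $\min\{u_i,u\}$ preserves this inequality. After this replacement, $K_q(g)g(u_i)\ge(u_i/u)^qg(u)$, and $\sum_i(u_i/u)^q\ge M^{1-q}$ by convexity. Hence
\[
g(u)\le K_q(g)M^{q-1}\sum_ig(u_i).
\]
Apply this to each coordinate of the vectors from Lemma \ref{system}, for an interval of level $r$ and its $M=2^{n-r}$ subintervals of level $n$. Summing over the coordinates gives the statement with $C=K^2$.
\end{proof}

\section{Applications}\label{app}

\subsection{Monotone quotients}

We begin with a convenient way of verifying (d). Its prototype is the representation of a concave function by a sum of truncations due to Yu.~Brudnyi and N.~Krugljak \cite{BK}, which M.~Mendel and A.~Naor \cite{MN} applied to embeddings of metric transforms.

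\begin{lemma}\label{fill}
Let $f,g\in\F$. Suppose that for every $N$ there is a nonempty finite sum $S(x)=\sum_jg(\lambda_jx)$, with $0<\lambda_j\le1$, whose values $S_n=S(2^{-n})$ satisfy
\[
S_0\lesssim f_0,\qquad f_r/S_r\lesssim f_n/S_n\quad(r\le n\le N).
\]
Then $\E_f\le_B\E_g$. In particular, this holds whenever $f/g$ is essentially decreasing on $(0,1]$.
\end{lemma}

\begin{proof}
The integers $c_n=\lceil\max_{r\le n}f_r/S_r\rceil$ are nondecreasing, and $c_n\approx f_n/S_n$. For each $s\in\N$ take $c_s-c_{s'}$ copies of the function $S(\min\{x,2^{-s}\})$, where $s'$ is the predecessor of $s$ in $\N$. For the least $s\in\N$ take $c_s$ copies. The sum $R$ of all these functions has the form required in (d).

At $x=2^{-n}$, the terms with $s\le n$ contribute at most $c_nS_n$, with equality if $n\in\N$. The other terms contribute at most $\sum_{s\in\N,\,s>n}c_sS_s\lesssim f_n$, by \eqref{sparse}. Also $R(2^{-n})\ge R(2^{-n^+})\gtrsim f_n$. So (d) holds, and Theorem \ref{embed} applies. For the last statement take $S=g$.
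\end{proof}

\subsection{Comparison with $\ell^p$}

For convex $g$, the sufficiency in the second statement below also follows from the linear embedding of $\ell^{\beta(g)}$ into $\ell_g$ \cite[Theorem 4.a.9]{LT} together with \cite{DH}. The case $p=1$ of that statement is known, see \cite{D2}.

\begin{corollary}\label{lp}
Let $f,g\in\F$ and $1\le p<\infty$.
\begin{enumerate}
\item $\E_f\le_B\E_{\Id^p}$ if and only if $f/\Id^p$ is essentially decreasing.
\item $\E_{\Id^p}\le_B\E_g$ if and only if $p\le\beta(g)$.
\item If $\beta(f)<\beta(g)$, then $\E_f<_B\E_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity in 1 and 2 follows from Proposition \ref{index}, and sufficiency in 1 from Lemma \ref{fill}. We prove sufficiency in 2. Fix $N\ge1$.

If $p=1$, choose $k$ with $g_k\le2^{-N}$ and $r\ge N$ with $1/2<2^rg_k\le1$. Start with $2^r$ copies of $2^{-k}$, and pair all elements at every step. This scheme has cost $2^{r-n}g_k\approx2^{-n}$, so Theorem \ref{embed} applies.

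Now let $1<p\le\beta(g)$, and put $\Gamma_k=2^{pk}g_k$. Choose $a$ with $g_a\le D^{-N}/4$. We claim that for some $b>a+N$,
\begin{equation}\label{folner}
N2^{pN}\Gamma_b\le\sum_{a+N\le k<b}\Gamma_k .
\end{equation}
Otherwise, with $c=1/(N2^{pN})$, the sums on the right grow by a factor of at least $1+c$ at each step. Then $\Gamma_b\ge c(1+c)^{b-k-1}\Gamma_k$ whenever $a+N\le k<b$. This gives $\beta(g)\le\max\{1,p-\log(1+c)\}<p$, a contradiction.

Put $W_n=\sum_{k=a+n}^{b+n}\Gamma_k$. Since $\Gamma_{b+i}\le2^{pi}\Gamma_b$, \eqref{folner} gives $W_n\le2W_r$ for $r\le n\le N$. Let $w_k=2^{pk}/W_0$ for $a\le k\le b$. By \eqref{doub},
\[
\tilde S_n:=\sum_{k=a}^bw_kg_{k+n}=2^{-pn}W_n/W_0\ge D^{-N}\quad(n\le N).
\]
The weights smaller than $1$ have sum at most $2$, so they contribute at most $2g_a\le\tilde S_n/2$. Hence $S(x)=\sum_k\lfloor w_k\rfloor g(2^{-k}x)$ satisfies $\tilde S_n/4\le S_n\le\tilde S_n$. Thus $S_0\le1$ and $2^{-pn}/S_n\approx W_0/W_n$, and Lemma \ref{fill} applies with $f=\Id^p$.

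For 3, take $p=\beta(g)$. Then $\E_f\le_B\E_{\Id^p}\le_B\E_g$ by 1 and 2, while $\E_g\not\le_B\E_f$ by Proposition \ref{index}.
\end{proof}

\subsection{Logarithmic perturbations}

The next result applies to the functions used in \cite[Corollary 30]{M} and in \cite[Section 4]{Y}. For such targets, the condition in the last sentence of Lemma \ref{fill} is also necessary.

\begin{corollary}\label{log}
Let $1\le p<\infty$ and $g=\Id^p\psi$, where $\psi\colon[0,1]\to\R^+$ is continuous, nondecreasing, positive on $(0,1]$, and satisfies $\psi(x)\lesssim\psi(x^2)$. Let $f\in\F$ satisfy $f\lesssim\Id^\ve$ for some $\ve>0$. Then $\E_f\le_B\E_g$ if and only if $f/g$ is essentially decreasing on $(0,1]$.
\end{corollary}

\begin{proof}
The function $g$ belongs to $\F$ and satisfies $(L_0)$. By Lemma \ref{fill}, only necessity needs proof. The sequence $G(n)=1/\psi(2^{-n})$ is nondecreasing and satisfies $G(2n)\lesssim G(n)$, so it grows at most polynomially.

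Take one of the tracks given by Theorem \ref{main}(c), with start $s$. For $n\ge s$, its height satisfies $2^{-pk(n)}/G(k(n))\lesssim2^{-\ve n}$. Hence $n\lesssim k(n)+1$, and so $G(n)\lesssim G(k(n))$. Let $s\le r\le n\le N$. Since $k(n)\le k(r)+n$,
\[
G(r)G(k(n))\lesssim\max\{G(r)G(k(r)),\,G(r)G(n)\}\lesssim G(n)G(k(r)).
\]
Now
\[
\frac{P(n)}{g_n}=2^{(p-1)(n-k(n))}\frac{G(n)}{G(k(n))},
\]
and $n-k(n)$ is nondecreasing. Therefore $P(r)/g_r\lesssim P(n)/g_n$. For $n\le s$ the quotient $P(n)/g_n$ is nondecreasing, so the estimate holds for all $r\le n\le N$, uniformly over the tracks. Taking the weighted sum, we get $f_r/g_r\lesssim f_n/g_n$ for all $r\le n$.
\end{proof}

This identifies the order of Borel reducibility on a whole cube of relations.

\begin{corollary}\label{cube}
Let $1\le p<\infty$. There are functions $f^\alpha\in\F$ $(\alpha\in[0,1]^\omega)$ such that $\E_{\Id^p}\le_B\E_{f^\alpha}<_B\E_{\Id^q}$ for every $q>p$, and
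\[
\E_{f^\alpha}\le_B\E_{f^{\alpha'}}\iff\sup_{r\le n}\sum_{i=r}^n\bigl(\alpha(i)-\alpha'(i)\bigr)<\infty .
\]
This quasi-order contains $\mathcal P(\omega)/\mathrm{fin}$. Moreover, every $K_\sigma$ equivalence relation is Borel reducible to the relation of bireducibility between the $\E_{f^\alpha}$.
\end{corollary}

\begin{proof}
Let $\psi_\alpha$ be continuous, affine on each $[2^{-n-1},2^{-n}]$, and given by
\[
\log\psi_\alpha(2^{-n})=-\sum\{\alpha(i)\colon2^i\le n\}.
\]
Put $f^\alpha=\Id^p\psi_\alpha$. Then $\psi_\alpha(x)\lesssim\psi_\alpha(x^2)$ and $\beta(f^\alpha)=p$. The first sentence follows from Corollaries \ref{lp} and \ref{log}.

Divide $\omega$ into consecutive blocks, the $n$th of length $2n$ $(n\ge1)$. The characteristic functions of unions of blocks give a copy of $\mathcal P(\omega)/\mathrm{fin}$, which recovers Yin's theorem.

By a theorem of C.~Rosendal \cite{R}, every $K_\sigma$ equivalence relation is Borel reducible to the relation $\sup_n|x(n)-y(n)|<\infty$ on $\prod_{n\ge1}\{0,\dots,n-1\}$. Let $\alpha_x$ equal $x(n)/n$ on the first half of the $n$th block and $1-x(n)/n$ on the second half. The partial sums of $\alpha_x-\alpha_y$ vanish at the end of each block, and their largest absolute value within the $n$th block is $|x(n)-y(n)|$. So $x\mapsto\alpha_x$ is the required reduction.
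\end{proof}

\subsection{Greatest lower bounds}

M\'atrai's answer to Gao's question says that $\E_{\Id^p}$ is not the greatest lower bound of the relations $\E_{\Id^q}$ with $q>p$. No other monotone function can take its place.

\begin{corollary}
Let $1\le p<\infty$, and let $f\in\F$ satisfy $\E_f\le_B\E_{\Id^q}$ for every $q>p$. Then there is a $g\in\F$ such that $\E_g\le_B\E_{\Id^q}$ for every $q>p$, but $\E_g\not\le_B\E_f$.
\end{corollary}

\begin{proof}
By Corollary \ref{lp}, $K_{p+1/i}(f)<\infty$ for every $i\ge1$. We choose $0=n_0<n_1<\cdots$ and define $u(0)=0$ and $u(n+1)=u(n)+2/i$ for $n_{i-1}\le n<n_i$. At stage $i$ we take $n_i$ so large that
\[
u(n_i)-n_i/i\ge i+\log K_{p+1/i}(f).
\]
Let $g$ be continuous and affine on each $[2^{-n-1},2^{-n}]$, with $g_n=2^{-pn-u(n)}$. Then $g\in\F$. The increments of $u$ tend to zero, so $g/\Id^q$ is essentially decreasing for every $q>p$. By Corollary \ref{lp}, $\E_g\le_B\E_{\Id^q}$.

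If $\E_g\le_B\E_f$, then Proposition \ref{index} gives a $C$ such that for every $i$,
\[
1=g_0\le CK_{p+1/i}(f)\,2^{(p+1/i)n_i}g_{n_i}\le C2^{-i}.
\]
This is impossible.
\end{proof}

\end{document}
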